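\documentclass{lmcs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{tikz}

\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\Path}{\mathit{Path}}
\newcommand{\Time}{\mathit{Time}}
\newcommand{\load}{\mathit{load}}
\newcommand{\In}{\mathit{in}}
\newcommand{\Out}{\mathit{out}}
\newcommand{\tm}[1]{\mathsf{#1}}
\newcommand{\Let}[2]{\mathbf{let}\ #1 = #2\ \mathbf{in}\ }
\newcommand{\nrm}[1]{\lVert #1 \rVert}
\newcommand{\gt}[3]{\langle #2,#3 \rangle_{#1}}
\newcommand{\polylog}{\operatorname{polylog}}

\begin{document}

\title[Space-Time Trade-Offs of Token-Guided Graph Rewriting]{
The Space-Time Trade-Offs of \\ Token-Guided Graph Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 A lambda-term can be evaluated by passing a token around a fixed graph,
 which tends to save space, or by rewriting the graph, which tends to save
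 time. The Dynamic Geometry of Interaction Machine was proposed as a way of
 balancing the two by interleaving them. We determine which balances exist.
 For a given term, consider the least running time over all interleavings as
 a function of the permitted graph size. Up to polylogarithmic factors in the
 size and in the logarithm of the time, every non-increasing function that is
 compatible with the two extremal interleavings occurs. In particular, there
 are terms with $n$ beta-steps on which every interleaving that keeps the
 graph below $n/\polylog n$ takes $2^{n/\polylog n}$ steps. There are also
 terms that token passing evaluates in polylogarithmic space, and rewriting
 in near-linear time, but that no interleaving evaluates in polynomial time
 and space $n/\polylog n$. The lower bounds need no complexity assumption.
 They come from an exponential trade-off between the length and the width of
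 straight-line programs over words.
\end{abstract}

\maketitle

\section{Introduction}

An evaluator for the lambda-calculus has to decide, again and again, whether
to keep an intermediate result or to compute it afresh when it is next
needed. Keeping costs space, and recomputing costs time. The two uniform
policies are by now well understood, and each is embodied in a family of
abstract machines. Much less is known about what lies between them. If an
evaluator is given a fraction of the memory that keeping everything would
require, and uses it as cleverly as possible, how slow must it be?

\subsection{Two Extremal Interleavings}

Girard's Geometry of Interaction (GoI)~\cite{Gir89} leads to the
token-passing machines of Mackie~\cite{Mac95} and of Danos and
Regnier~\cite{DR99}. They never modify the graph of a term. Their only
working memory is the token, which can be very small, but their running time
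can be exponential in the number of beta-steps~\cite{ADV21a}.

Muroya and Ghica's \emph{Dynamic GoI Machine} (DGoIM)~\cite{MG19} allows
token passes to be interleaved with rewrites of the graph. The ``passes-only''
interleaving is a token-passing machine. They prove that the
``rewrites-first'' interleaving implements call-by-need and call-by-value in
time $\mathcal{O}(|t|\cdot n)$, for a term $t$ with $n$ beta-steps, while the
graph may grow as large as this bound. The stated purpose of the DGoIM is to
study the trade-off between space and time, with the expectation that
intermediate interleavings can strike a balance. Their analysis treats the two
extremes, and leaves the trade-off itself open.

\subsection{Rewriting as Concatenation of Paths}

To describe the trade-off we need a lower bound that holds for all
interleavings together. An interleaving may reduce under abstractions, copy
unevaluated code, or rewrite far from the token, so its intermediate graphs
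have no shape that we can rely on.

We rely on the basic invariant of GoI instead. On the initial graph the token
would follow one particular path. Every edge of a later graph abbreviates a
path of the initial graph, and a rewrite makes new abbreviations by joining a
few old ones. Hence an execution whose graphs have $M$ edges spells out one
fixed word by concatenation, while remembering only $\mathcal{O}(M)$ words at
a time. The task is then to find small terms whose word is hard to spell in
this way.

\subsection{Contributions}

Let $\Time_t(M)$ be the least number of transitions, over all interleavings,
that evaluate $t$ with graphs of size at most $M$. For a term of size
$\polylog n$ with $n$ beta-steps, three constraints are easy to see. The
function $\Time_t$ is non-increasing, it is at most $2^{\mathcal{O}(n)}$ as
soon as the term fits, and it is near-linear once $M$ reaches
$n\cdot\polylog n$.

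Our main result (Thm.~\ref{thm:Main} and Cor.~\ref{cor:Curves}) is that there
are no other constraints, up to polylogarithmic factors in $M$ and in
$\log\Time_t$. Every curve that they allow belongs to some pure closed term.
So on particular terms, intermediate interleavings can realise a gradual
trade-off of any shape.

In the worst case, however, there is no gradual trade-off
(Cor.~\ref{cor:Worst}). For every token size $s$ between $\polylog n$ and
$n$, there are terms on which a graph of size $n/\polylog n$ still needs time
$2^{s/\polylog n}$, whereas passes alone take time $2^{s\cdot\polylog n}$. The
two extremal interleavings are therefore essentially the only optimal ones.
It also follows that no interleaving improves the worst-case space of
rewrites-first by more than a polylogarithmic factor, however long it runs.

The technical core is a lower bound for straight-line programs over words
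(Thm.~\ref{thm:Words}). It places no restriction on how an interleaving makes
its choices. It does restrict the operations available, and so it is not a
lower bound for arbitrary algorithms.

Sec.~\ref{sec:Labels} relates the token to a labelled calculus.
Sec.~\ref{sec:Machine} defines a machine with unrestricted interleaving and
reduces it to concatenation of words. Sec.~\ref{sec:Terms} constructs the
terms, and Sec.~\ref{sec:Cost} proves the lower bound and the main theorem.
Sec.~\ref{sec:Scope} explains which other evaluators are covered and which are
not, and Sec.~\ref{sec:Related} discusses earlier work. Logarithms have base
two.

\section{A Term Calculus with Labels and Paths}
\label{sec:Labels}

We use pure untyped terms $t ::= x \mid \lambda x.t \mid t\,t$. A
\emph{position} of a term is an edge of its syntax tree, including one edge
into the root. The size $|t|$ is the number of positions.

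\begin{nota}[Words]
 A \emph{word over} a set $E$ is a finite sequence of letters $e$ and
 $\overline{e}$, where $e \in E$. Its \emph{mirror} $\overline{w}$ is obtained
 by reversing it and exchanging each $e$ with $\overline{e}$. A map from $E$
 to words is always extended to words over $E$ so as to preserve concatenation
 and mirrors.
\end{nota}

As the token-passing machine we take the $\lambda$IAM of Accattoli, Dal Lago
and Vanoni~\cite{ADV20}. Other presentations, such as that
of~\cite[Sec.~6]{MG19}, organise the token data differently. Our lower bounds
never refer to these data.

For an occurrence $o$ of a variable, let $n_o$ be the number of argument edges
on the way from its binder down to $o$. A \emph{log} is a list of logged
positions, and a \emph{logged position} is a pair $(o,L)$ with $L$ a log of
length $n_o$. A \emph{token state} $(e,d,L,S)$ consists of a position, a
direction $d \in \{\dn,\up\}$, a log, and a stack of logged positions and
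symbols $\bullet$. There are four basic transitions:
\begin{align*}
 (e,\dn,L,S) &\to (\mathit{fun}(e),\dn,L,\bullet:S)
 && \text{$e$ an application,} \\
 (e,\dn,L,\bullet:S) &\to (\mathit{body}(e),\dn,L,S)
 && \text{$e$ an abstraction,} \\
 (o,\dn,L'L,S) &\to (\mathit{binder}(o),\up,L,(o,L'):S)
 && \text{$o$ a variable, $|L'| = n_o$,} \\
 (\mathit{fun}(e),\up,L,l:S) &\to (\mathit{arg}(e),\dn,l:L,S)
 && \text{$l$ a logged position.}
\end{align*}
Each has a mirror image, obtained by exchanging source and target and flipping
both directions. These eight transitions are deterministic. The \emph{run} of
a closed term starts at the root, with direction $\dn$ and empty lists. It
\emph{succeeds} if it reaches an abstraction with direction $\dn$ and an empty
stack. In that case $\Path(t)$ is the word that lists its states, with the
letter $e$ for a state $(e,\dn,L,S)$ and $\overline{e}$ for a state
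$(e,\up,L,S)$.

The \emph{size} of a token state is the number of its symbols $\bullet$ and
logged positions, nested ones included. It can be read off the path. Let
$h_0(e)$ be $1$ for a function or argument edge, $-1$ for a body edge, and $0$
for the root edge. Let $h(e)$ be $h_0(e)+1$ if $e$ leads to a variable, and
$h_0(e)$ otherwise. Extend $h$ additively to words, with
$h(\overline{e}) = -h(e)$, and put
\[
 \nrm{w} := \max \{\, |h(w')| \mid \text{$w'$ is a prefix of $w$} \,\}.
\]
Clearly $\nrm{ww'} \leq \nrm{w} + \nrm{w'}$.

\begin{lem}[Token size]
 \label{lem:Size}
 In a successful run of $t$, all states have size at most
 $\nrm{\Path(t)}+1$. The length of the run is at most
 $|t|^{\mathcal{O}(\nrm{\Path(t)}+1)}$.
\end{lem}
\begin{proof}
 Let $w$ be the prefix of the path that ends with a state of size $m$ at
 position $e$. If the direction is $\dn$ then $h(w) = m + h(e) - h_0(e)$, and
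 if it is $\up$ then $h(w) = m - h_0(e)$. This holds initially, and each of
 the eight transitions preserves it. For the second claim, a state of size $m$
 is described by $\mathcal{O}(m+1)$ positions and punctuation symbols, and a
 terminating deterministic run repeats no state.
\end{proof}

We compute paths with L\'evy's labels. In a \emph{labelled term} every
position carries a word. We write $w \cdot t$ for $t$ with $w$ prefixed to its
outermost label. Reduction is the closure under all contexts of
\[
 (w \cdot \lambda x.t)\, u \;\longrightarrow\;
 w \cdot t[x := \overline{w} \cdot u],
\]
where $w$ is the whole label of the abstraction, and the labels of the
application and of the occurrences of $x$ remain as prefixes. L\'evy's
labelled calculus is confluent~\cite{Lev78}. Ours is its image under erasing
overlines and reading underlines as mirrors, and every reduction lifts, so
ours is confluent too. The next lemma is a form of the correspondence between
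labels and paths~\cite{AL95,ADLR94}.

\begin{lem}[Labels are paths]
 \label{lem:Labels}
 Let a closed term $t$ be labelled by a map $\psi$ from positions to words. If
 it reduces to an abstraction with outermost label $w$, then the run of $t$
 succeeds and $w = \psi(\Path(t))$.
\end{lem}
\begin{proof}
 By standardisation, weak head reduction of $t$ terminates, and by confluence
 it ends with the same outermost label $w$. We use induction on its length. If
 $t$ is an abstraction, the run has one state. Otherwise
 $t = (\lambda x.u)\,v\,r_1 \cdots r_m$ with $v$ closed, and the claim holds
 for $t' = u[x:=v]\,r_1 \cdots r_m$. Let $e$, $f$, $b$ and $a$ be the
 positions of the redex, of $\lambda x.u$, of $u$ and of $v$.

 We translate the run of $t'$. Replace each position, also inside logged
 positions, by the position of $t$ that it comes from. Inside the copy of $v$
 that replaces an occurrence $o$ of $x$, the log has a suffix $L_o$ of length
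 $n_o$ that no transition touches, because $v$ is closed. Replace this suffix
 by the single entry $(o,L_o)$. Finally, expand a downward visit to the root
 of the contractum, or to the root of a copy of $v$, respectively into
 \begin{gather*}
  (e,\dn,\epsilon,S) \to (f,\dn,\epsilon,\bullet:S) \to (b,\dn,\epsilon,S), \\
  (o,\dn,L_o,S) \to (f,\up,\epsilon,(o,L_o):S) \to (a,\dn,(o,L_o),S).
 \end{gather*}
 If $u = x$ we use one after the other, and upward visits expand into the
 mirror images. Every transition of $t'$ becomes the same kind of transition
 of $t$, so the result is a successful run of $t$. The words $\psi(efb)$ and
 $\psi(o\overline{f}a)$, or $\psi(efb\overline{f}a)$ when $u=x$, are exactly
 the labels that the reduction rule puts on the expanded positions.
\end{proof}

From now on, all terms to be evaluated are closed and reduce to an
abstraction.

\section{The Freely Interleaving Machine}
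\label{sec:Machine}

\subsection{Graphs and Rewrites}

We use terms with sharing, in the style of Wadsworth~\cite{Wad71}. A
\emph{graph} is a finite directed acyclic graph with a root edge, made of
application nodes, $\lambda$-nodes and variable nodes, which have two, one and
no outgoing edges. Each variable node has a $\lambda$-node as its binder, and
every directed path from the root to the variable passes through the binder.
Nodes that cannot be reached from the root are discarded at no cost. The
\emph{size} of a graph is its number of edges.

A graph $G$ unfolds into a closed term, each of whose positions lies over an
edge of $G$. The image of the path of this term is a word over the edges of
$G$, written $\Path(G)$.

\begin{defi}[Rewrites]
 A \emph{rewrite} from $G$ to $G'$ is one of the following.
 \begin{itemize}
  \item A \emph{copy}: $G'$ is any graph with a homomorphism to $G$, i.e.\ a
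        map that preserves the root, the kinds of nodes, outgoing edges and
        binders.
  \item A \emph{beta-rewrite}: take any application node whose function edge
        is the only edge into a $\lambda$-node. Redirect the edges into the
        variables bound by this $\lambda$-node to the argument. Then redirect
        the edges into the application node to the body.
 \end{itemize}
\end{defi}
\noindent
Rewrites may take place anywhere, in particular under abstractions and in
shared sub-graphs.

\begin{lem}[Lifting]
 \label{lem:Lifting}
 For each rewrite from $G$ to $G'$, there is a map $\phi$ from the edges of
 $G'$ to non-empty words of length at most five over the edges of $G$, such
 that $\phi(\Path(G')) = \Path(G)$. For a copy, these words are single
 letters.
\end{lem}
\begin{proof}
 A copy does not change the unfolding, and we take the homomorphism as $\phi$.
 For a beta-rewrite, let $f$, $b$ and $a$ be the function, body and argument
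 edges. An edge $e$ that led to a bound variable gets
 $\phi(e) = e\overline{f}a$. An edge $e$ that led to the application gets
 $efb$, or $efb\overline{f}a$ if the body is the bound variable. Other edges
 are sent to themselves. Label the edges of $G$ by their own names, and those
 of $G'$ by $\phi$. Contracting all copies of the redex turns the labelled
 unfolding of $G$ into that of $G'$. The two therefore reduce to a common
 abstraction, and Lem.~\ref{lem:Labels} gives the equation.
\end{proof}

\subsection{States and Transitions}

\begin{defi}[Executions]
 A \emph{state} $(G,i)$ consists of a graph and the number $i$ of letters of
 $\Path(G)$ that the token has traversed. There are three kinds of transition.
 \begin{itemize}
  \item A \emph{pass} leads to $(G,i+1)$, provided that $i < |\Path(G)|$.
  \item A \emph{rewrite} from $G$ to $G'$ leads to $(G',i')$, where $i'$ is
        the least number such that $\phi$ sends the first $i'$ letters of
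        $\Path(G')$ to at least $i$ letters.
  \item An \emph{idle} transition leaves the state unchanged.
 \end{itemize}
 An \emph{execution} of $t$ starts with the syntax tree of $t$ and $i=0$, and
 ends with $i = |\Path(G)|$. The \emph{trade-off curve} $\Time_t(M)$ is the
 least length of an execution of $t$ whose graphs all have size at most $M$,
 or $\infty$ if there is none.
\end{defi}

So a rewrite leaves the token where it was, and moves it to the end of a new
edge if it was in the middle of one. The token data are determined by $(G,i)$.
We charge nothing for storing them, for adjusting them after a rewrite, or for
deciding what to do next. This strengthens the lower bounds. The executions in
our upper bounds do not exploit it, and we bound their token data explicitly.

The rewrites-first DGoIM is an instance. Erase its nodes for boxes,
dereliction and contraction, keeping a variable node for each bound variable.
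Its $\beta$-transitions become beta-rewrites and its $\sigma$-transitions
become copies. Opening a box, and moving the token in search of a redex,
become idle. In the end the root is an abstraction, and one pass completes the
execution.

\begin{prop}
 \label{prop:Trivial}
 Let $t$ have a call-by-need or call-by-value evaluation with $n \geq 1$
 beta-steps. Then $\Time_t$ is non-increasing, $\Time_t(|t|) \leq 5^n$, and
 $\Time_t(M) = \mathcal{O}(|t|\cdot n)$ for some $M = \mathcal{O}(|t|\cdot n)$.
\end{prop}
\begin{proof}
 The first claim holds by definition. By~\cite[Lem.~3.3 \& Prop.~5.3]{MG19},
 the rewrites-first execution has $\mathcal{O}(|t|\cdot n)$ transitions. Of
 these, $n$ are beta-rewrites and $\mathcal{O}(n)$ are copies, each of a
 sub-graph of the initial graph. This gives the third claim. The last graph
 has a path of length one, so $|\Path(t)| \leq 5^n$ by
 Lem.~\ref{lem:Lifting}, and passes alone give the second claim.
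\end{proof}

\subsection{Concatenation Programs}

\begin{defi}[Programs]
 A \emph{concatenation program} of \emph{length} $T$ is a sequence
 $R_0 = \emptyset, R_1, \ldots, R_T$ of sets of words such that
 $R_j \subseteq R_{j-1} \cup \{u_j v_j\}$, where each of $u_j$ and $v_j$
 belongs to $R_{j-1}$ or has length at most one. Its \emph{width} is
 $\max_j |R_j|$. It \emph{builds} the words in $R_T$.
\end{defi}
\noindent
Renaming or erasing letters turns a program into a program of the same length
and no greater width.

\begin{prop}
 \label{prop:Programs}
 If $t$ has an execution of length $T$ with graphs of size at most $M$, then
 some concatenation program of length at most $12MT$ and width at most $5M$
 builds $\Path(t)$.
\end{prop}
\begin{proof}
 Composing the maps $\phi$ labels the edges of the current graph $G$ by words
 over the positions of $t$, and this labelling sends $\Path(G)$ to $\Path(t)$.
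 At a state $(G,i)$ the program holds the labels, their mirrors, and the
 \emph{history}, which is the image of the first $i$ letters of $\Path(G)$.
 Initially all these have length at most one and need not be held. A pass
 appends one held word to the history. A rewrite needs at most four
 concatenations for each new label, for each new mirror, and for the history.
 This is at most $8M+4$ steps, during which at most $4M+1$ words are held. The
 last history is $\Path(t)$.
\end{proof}

\section{Implementation of Butterfly Networks}
\label{sec:Terms}

Fix a number $k \geq 14$ and a power of two $s$. Put
\[
 \ell := \max(\lceil \log(1024k) \rceil,\ k - \log s), \qquad
 \rho := \log s - (k - \ell).
\]
Then $\ell \leq k$, $2^\ell \geq 1024k$, $\rho \geq 0$ and
$s = 2^\rho \cdot 2^{k-\ell}$. If $\rho > 0$ then $2^{\ell} \leq 2048k$, so in
any case $2^{\rho+k} = \mathcal{O}(2^k + ks)$.

We write $\Let{x}{u} t$ for $(\lambda x.t)\,u$. Let $\tm{I} := \lambda x.x$
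and $\tm{pair} := \lambda a.\lambda b.\lambda z.\,z\,a\,b$. The projections
$t.0$ and $t.1$ stand for $(t\,(\lambda x.\lambda y.x))$ and
$(t\,(\lambda x.\lambda y.y))$. Fig.~\ref{fig:Terms} defines a term $t_{k,s}$
of size $\mathcal{O}(k^3 + \rho)$. It manipulates \emph{arrays}: the array of
rank $0$ is $\tm{I}$, and an array of rank $d+1$ is $\lambda z.\,z\,A_0\,A_1$
with $A_0$ and $A_1$ of rank $d$.

\begin{figure}[t]
 \begin{align*}
  \tm{zip}^\alpha_0 &:= \lambda l.\lambda r.\,(l\,r)\,\tm{I}
   \qquad (\alpha \in \{0,1\}) \\
  \tm{zip}^\alpha_{d+1} &:= \Let{f}{\tm{zip}^\alpha_d}
   \lambda p.\lambda q.\,\tm{pair}\,(f\ p.0\ q.0)\,(f\ p.1\ q.1) \\
  \tm{mix}_0 &:= \tm{I} \\
  \tm{mix}_{d+1} &:= \Let{f}{\tm{mix}_d} \Let{g}{\tm{zip}^0_d}
   \Let{g'}{\tm{zip}^1_d} \\
   &\qquad \lambda p.\,\Let{a}{f\ p.0} \Let{b}{f\ p.1}
   \tm{pair}\,(g\,a\,b)\,(g'\,a\,b) \\
  \tm{net}_\ell &:= \tm{mix}_\ell \\
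  \tm{net}_{d+1} &:= \Let{f}{\tm{net}_d} \Let{g}{\tm{mix}_{d+1}} \\
   &\qquad \lambda p.\,\Let{y}{g\,p} g\,(\tm{pair}\,(f\,(f\ y.0))\ y.1) \\
  \tm{iter}_0 &:= \tm{net}_k, \qquad
  \tm{iter}_{i+1} := \Let{f}{\tm{iter}_i} \lambda p.\,f\,(f\,p) \\
  \tm{rep}_0 &:= \tm{I}, \qquad\quad\
  \tm{rep}_{d+1} := \Let{a}{\tm{rep}_d} \tm{pair}\,a\,a \\
  t_{k,s} &:= (\tm{iter}_\rho\,(\tm{mix}_k\ \tm{rep}_k))
   \underbrace{.0\cdots.0}_{k}
 \end{align*}
 \caption{The Term $t_{k,s}$}
 \label{fig:Terms}
\end{figure}

Contracting the outer $\mathbf{let}$s turns each of the terms $\tm{zip}$,
$\tm{mix}$, $\tm{net}$ and $\tm{iter}$ into a \emph{function value}. This is
an abstraction of constant size, into which earlier function values have been
substituted.

\begin{lem}[Cost of rewriting]
 \label{lem:Rewriting}
 Call-by-value evaluates $t_{k,s}$ to $\tm{I}$ in $\mathcal{O}(k^3(2^k+s))$
 beta-steps. This can be done with graphs of size $\mathcal{O}((k+\rho)2^k)$,
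 using for each beta-step one beta-rewrite and at most one copy of
 $\mathcal{O}(1)$ nodes.
\end{lem}
\begin{proof}
 Forming the function values and the array $\tm{rep}_k$ takes
 $\mathcal{O}(|t_{k,s}|)$ steps. On arrays of rank $d \geq 1$, the evident
 recurrences give $\mathcal{O}(2^d)$ steps for $\tm{zip}^\alpha_d$,
 $\mathcal{O}(d2^d)$ for $\tm{mix}_d$, and $\mathcal{O}(d^2 2^d)$ for
 $\tm{net}_d$. Each returns an array of rank $d$. The total is
 $\mathcal{O}(k^2 2^{\rho+k})$.

 On graphs, we contract the outer $\mathbf{let}$s in place, so the function
 values are shared and have total size $\mathcal{O}(|t_{k,s}|)$. Before
 applying a shared abstraction, we copy its constant-size top part, and leave
 shared the closed values that have been substituted into it. Calls are nested
 to depth $\mathcal{O}(k+\rho)$. Each pending call holds $\mathcal{O}(1)$
 nodes of its own and $\mathcal{O}(1)$ arrays, each of size
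 $\mathcal{O}(2^k)$.
\end{proof}

Next we describe the path of $t_{k,s}$. In every instance of
$\tm{zip}^\alpha_0$, call the position $m$ of the sub-term $l\,r$
\emph{marked}. Let $\pi$ rename $m$ to an opening bracket $[_\alpha$ and
$\overline{m}$ to its mirror $]_\alpha$, and erase all unmarked letters. For
words $P$ and $Q$, put
\[
 \gt{\alpha}{P}{Q} := [_\alpha\, P\,P\,Q\,Q\,P\,P\, ]_\alpha .
\]
Words generated from the empty word by these two operations are well bracketed
and equal to their own mirrors.

The \emph{butterfly} of dimension $d$ is a circuit of these operations with
$2^d$ inputs and $2^d$ outputs. For $d=0$ it is a wire. The butterfly of
dimension $d+1$ applies one of dimension $d$ to each half of its inputs,
obtaining $(P_i)_i$ and $(Q_i)_i$. It outputs all $\gt{0}{P_i}{Q_i}$ followed
by all $\gt{1}{P_i}{Q_i}$. The nodes of a butterfly $B$ of dimension $d$ form
\emph{levels} $0,\ldots,d$, from the inputs $\In(B)$ to the outputs $\Out(B)$.
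Each input is joined to each output by exactly one route, and a node at level
$r$ lies on $2^r \cdot 2^{d-r} = 2^d$ of these routes.

A \emph{net} of rank $\ell$ is a butterfly of dimension $\ell$. A net of rank
$d>\ell$ consists of two butterflies of dimension $d$ and two nets of rank
$d-1$, connected as in Fig.~\ref{fig:Net}. The \emph{network} consists of
$2^\rho$ nets of rank $k$ in series. Its inputs, called \emph{sources}, are
the words that a butterfly of dimension $k$ produces from empty words. Let
$W$ be its first output.

\begin{figure}[t]
 \centering
 \begin{tikzpicture}[x=1cm,y=1cm]
  \draw (1,0) rectangle (2,2) node[midway] {$B_1$};
  \draw (3.2,1.1) rectangle (4.2,1.9) node[midway] {$H_1$};
  \draw (5.4,1.1) rectangle (6.4,1.9) node[midway] {$H_2$};
  \draw (7.6,0) rectangle (8.6,2) node[midway] {$B_2$};
  \draw[->,very thick] (0,1)--(1,1) node[midway,above] {$X$};
  \draw[->,thick] (2,1.5)--(3.2,1.5) node[midway,above] {$Y_0$};
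  \draw[->,thick] (4.2,1.5)--(5.4,1.5) node[midway,above] {$Y_1$};
  \draw[->,thick] (6.4,1.5)--(7.6,1.5) node[midway,above] {$Y_2$};
  \draw[->,thick] (2,0.5)--(7.6,0.5) node[midway,below] {bypass};
  \draw[->,very thick] (8.6,1)--(9.6,1);
 \end{tikzpicture}

 Each of $Y_0$, $Y_1$, $Y_2$ and the bypass has $2^{d-1}$ nodes.
 \caption{A Net of Rank $d > \ell$}
 \label{fig:Net}
\end{figure}

\begin{lem}[Shape of the path]
 \label{lem:Shape}
 We have $\pi(\Path(t_{k,s})) = W$ and
 $\nrm{\Path(t_{k,s})} = \mathcal{O}(k^2 s)$.
\end{lem}
\begin{proof}
 Label each position by its own name. By Lem.~\ref{lem:Labels} the path is the
 outermost label of the result. Call a word \emph{short} if it has length
 $\mathcal{O}(1)$ and no marked letter. First form the function values. The
 outermost label of such a value does not involve the labels of the values
 substituted into it. Hence all labels in function values are short, except
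 for the marked letters themselves.

 Now follow call-by-value. A labelled array is a binary tree with one label on
 each of its abstractions; its other positions keep single unmarked letters.
 Its \emph{weight} is the largest sum of $\nrm{w}$ over the abstraction labels
 $w$ on a branch. Its \emph{contents} are the images under $\pi$ of the labels
 of its leaves. Four operations act on arrays.
 \begin{enumerate}
  \item Passing an array as an argument, or returning it from a call, prefixes
        a short word.
  \item Pairing adds a root with a short label, and prefixes short words to
        the components.
  \item If $A$ has label $w$ and components $A_0$ and $A_1$, three reduction
        steps turn $A.i$ into
        $c_0\,w\,c_1\,\overline{w}\,c_2\,w\,c_3 \cdot A_i$, with
        $c_0,\ldots,c_3$ short.
  \item If $l$ and $r$ are replaced by leaves with labels $u$ and $v$, two
        steps turn $(l\,r)\,\tm{I}$ into a leaf with label
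        $c_0\,m\,u\,c_1\,\overline{u}\,v\,c_2\,\overline{v}\,
        u\,\overline{c_1}\,\overline{u}\,\overline{m}\,c_3$, where $m$ is the
        marked letter and $c_0,\ldots,c_3$ are short.
 \end{enumerate}
 By induction, only leaves have marked letters in their labels. The first
 three operations just move contents around, and the fourth turns $P$ and $Q$
 into $\gt{\alpha}{P}{Q}$. So $\tm{mix}_d$ acts on contents as a butterfly and
 $\tm{net}_d$ as a net, which proves the first claim.

 For any word $w$, the value of $h$ on a prefix of $w\overline{w}$ equals its
 value on some prefix of $w$, and $h(w\overline{w}) = 0$. So the word prefixed
 in (3) has norm at most $\nrm{w} + \mathcal{O}(1)$, and the label in (4) has
 norm at most $\max(\nrm{u},\nrm{v}) + \mathcal{O}(1)$. Thus the weight of the
 result of each operation exceeds the largest weight of its operands by
 $\mathcal{O}(1)$. The corresponding excess is $\mathcal{O}(d+1)$ for
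 $\tm{zip}^\alpha_d$, and hence $\mathcal{O}(d^2+1)$ for $\tm{mix}_d$. For
 $\tm{net}_d$ it satisfies $D_{d+1} \leq 2D_d + \mathcal{O}(k^2)$ with
 $D_\ell = \mathcal{O}(k^2)$, so $D_k = \mathcal{O}(k^2 2^{k-\ell})$. For
 $\tm{iter}_\rho$ it is therefore $\mathcal{O}(k^2 s)$. The rest of $t_{k,s}$
 adds $\mathcal{O}(k^2)$.
\end{proof}

List the butterflies of the network in the order in which they are applied.
Each net is a \emph{segment}, i.e.\ a set of consecutive butterflies. Every
node other than a final output is an operand of exactly two nodes, of the form
$\gt{0}{P}{Q}$ and $\gt{1}{P}{Q}$. The butterfly that computes these two is
the \emph{stage} of the node.

\begin{lem}
 \label{lem:Distinct}
 Different nodes of the network have different words. The word of a node is
 never a factor of the word of another node in the same level of a butterfly.
\end{lem}
\begin{proof}
 A word $\gt{\alpha}{P}{Q}$ with $P$ and $Q$ both empty, or both generated
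 and non-empty, determines $\alpha$, $P$ and $Q$. By induction on the
 dimension, the sources are pairwise different. Their brackets are nested to
 depth exactly $k$, and those of the other nodes are nested more deeply. A
 node that is not a source is determined by $\alpha$ and its first operand, so
 induction on the nesting depth gives the first claim.

 A factor that spells a node is delimited by matching brackets. By the first
 claim, if a node $P$ is a proper factor of a node $Q$, then $Q$ depends on $P$
 in the circuit. But no node of a level depends on another node of that level,
 because all of them are produced before any is used as an operand.
\end{proof}

We identify nodes with their words from now on.

\section{Time-Cost Analysis under a Space Bound}
\label{sec:Cost}

Keep $k$ and $s$ fixed, and let $R_0,\ldots,R_T$ be a concatenation program
that builds $WW$. It need not follow the circuit. Its words may start and end
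in the middle of nodes, and one word may contain nodes from every stage. We
deal with this in three steps: we assign a time to each occurrence of a node,
we charge each held word to a single stage, and we always argue inside one
occurrence, whose two ends can be crossed by only two held words at a time.

An \emph{occurrence} is a place in $WW$ at which a node of the network is
spelled. By Lem.~\ref{lem:Distinct}, the occurrences form two trees under
inclusion. An occurrence of $\gt{\alpha}{P}{Q}$ that is not a source has six
children, which spell $P$ and $Q$.

We define factorisations $F_T,\ldots,F_0$ of $WW$ into \emph{pieces}, such that
each piece of $F_j$ is a letter or belongs to $R_j$. The factorisation $F_T$
has one piece. A piece of $F_j$ that is neither a letter nor in $R_{j-1}$ must
equal $u_jv_j$, and we obtain $F_{j-1}$ by splitting all such pieces into
$u_j$ and $v_j$. The pieces of $F_0$ are letters. The \emph{time} $\tau(o)$ of
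an occurrence $o$ is the least $j$ such that $o$ lies within one piece of
$F_j$. We have $1 \leq \tau(o) \leq T$, and $\tau(o') \leq \tau(o)$ whenever
$o'$ lies within $o$.

An \emph{interval} $J = (j,j']$ is the set $\{j+1,\ldots,j'\}$, and we call $j$
its \emph{start}. For an occurrence $a$ and a set $Y$ of nodes, let
\[
 \#_a(Y,J) := \bigl|\{\, P \in Y \mid
 \text{$P$ has an occurrence $o$ within $a$ with $\tau(o) \in J$} \,\}\bigr| .
\]
This is monotone in $a$, $Y$ and $J$, and subadditive in $J$.

\begin{lem}
 \label{lem:OneStep}
 If $Y$ is contained in one level of a butterfly, adding one time to $J$
 increases $\#_a(Y,J)$ by at most one.
\end{lem}
\begin{proof}
 A node that has an occurrence with time $j$ is delimited by matching brackets
 of the word $u_jv_j$, one in $u_j$ and the other in $v_j$. All such pairs of
 brackets are nested. By Lem.~\ref{lem:Distinct}, at most one of them spells a
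 node of $Y$.
\end{proof}

The \emph{stage} of an arbitrary word is the latest stage of a node that is a
factor of it, if there is any. For a segment $H$, let $\load_H(j)$ be the
number of words in $R_j$ whose stage is in $H$. Loads of disjoint segments add
up.

\begin{lem}[Spreading]
 \label{lem:Spreading}
 Let $H$ be a segment, $a$ an occurrence of an output of its last butterfly,
 and $B$ a butterfly of dimension $d$ in $H$. Let $J=(j,j']$ satisfy
 \[
  \load_H(j) \leq q \qquad\text{and}\qquad \#_a(\Out(B),J) \geq 16k(q+2).
 \]
 Then there is an occurrence $o$ within $a$, of an output of $B$, such that
 $\#_o(\In(B),J) \geq \frac34 \cdot 2^d$.
\end{lem}
\begin{proof}
 Choose a set $O$ of at least $16k(q+2)$ occurrences within $a$, of different
 outputs of $B$, with times in $J$. For each $o \in O$ and each input $P$ of
 $B$, follow the route from $o$ down to $P$, choosing a child occurrence at
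 each level. Call the pair $(o,P)$ \emph{blocked} if the last occurrence has
 time at most $j$. In that case the route contains an occurrence $v$ that lies
 within a piece of $F_j$, while its parent does not. Then $v$ is delimited by
 an outermost pair of matching brackets of this piece. We say that the word of
 the piece \emph{exposes} the node spelled by $v$.

 At most $q+2$ different words expose a node. Indeed, at most two pieces
 contain the first or the last letter of $a$. Any other piece in question lies
 strictly inside $a$, and belongs to $R_j$. Its stage is no earlier than $B$,
 because it contains $v$. Its stage is no later than the last butterfly of
 $H$, because it lies strictly inside $a$. So its word is counted by
 $\load_H(j)$.

 Each word $w$ exposes at most $4k$ nodes. To see this, fix one place where
 $w$ occurs in $WW$. There, each exposed node has an occurrence whose parent is
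 not contained in $w$, and therefore contains the first or the last letter of
 $w$. By Lem.~\ref{lem:Distinct}, there are at most two such parents at each
 of the levels $1,\ldots,d$ of $B$. Each has two operands, and $d \leq k$.

 Every node of $B$ lies on $2^d$ routes. So the number of blocked pairs is at
 most $4k(q+2)2^d \leq |O|\cdot 2^d/4$, and some $o \in O$ belongs to at most
 $2^d/4$ of them. Every other input has an occurrence $o'$ within $o$ with
 $j < \tau(o') \leq \tau(o) \leq j'$.
\end{proof}

Put $q_d := 2^d/(512k)$. For $\ell \leq d \leq k$ we have $q_d \geq 2$, and
hence
\begin{equation}
 \label{eq:Threshold}
 16k(q_d+2) \leq 2^{d-4}.
\end{equation}
The \emph{value} of a non-empty interval $J$ for a segment $H$ is
\[
 V_H(J) := 2^{2\mu/q_\ell}, \qquad\text{where }
 \mu = \min_{j \in J} \load_H(j).
\]
If $H'$ and $H''$ are disjoint segments within $H$, and $J' \subseteq J$, then
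\begin{equation}
 \label{eq:Product}
 V_H(J') \geq V_{H''}(J) \cdot V_{H'}(J').
\end{equation}
The next lemma says that a net forces its inputs to be rebuilt many times, and
that the program can avoid this only by holding words of the net throughout
the rebuilding. The value sets the rate of exchange between the two.

\begin{lem}[Rebuilding]
 \label{lem:Rebuilding}
 Let $H$ be a net of rank $d$, with inputs $X$ and last butterfly $B$, and let
 $a$ be an occurrence of an output of $H$. Let $J$ be an interval with start
 $j_0$ such that
 \[
  \load_H(j_0) \leq q_d \qquad\text{and}\qquad
  \#_a(\In(B),J) \geq \tfrac34 \cdot 2^d .
 \]
 Then there is a family $\mathcal{J}$ of disjoint sub-intervals of $J$ such
 that $\#_a(X,I) \geq 2^{d-2}$ for every $I \in \mathcal{J}$, and
 \[
  \sum_{I \in \mathcal{J}} V_H(I) \geq 2^{2^{d-\ell}} .
 \]
\end{lem}
\begin{proof}
 By induction on $d$. If $d = \ell$ then $X = \In(B)$. By
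 Lem.~\ref{lem:OneStep}, some initial part of $J$ has count exactly $2^{d-2}$,
 and then the rest has count at least $2^{d-1}$. Each of these two intervals
 has value at least one.

 Let $d > \ell$. We use the names in Fig.~\ref{fig:Net}, and put
 $c := 2^{d-4}$. We first show the following, for $i \in \{0,1,2\}$.
 \begin{quote}
  $(\ast)$ If $\load_H$ is at most $q_d$ at the start of an interval $I$, and
  $\#_a(Y_i,I) \geq c$, then $\#_a(X,I) \geq \frac34 \cdot 2^d$.
 \end{quote}
 By~(\ref{eq:Threshold}), Lem.~\ref{lem:Spreading} applies, with $H$, $a$ and
 $I$, to any butterfly in $H$ whose outputs have count at least $c$. For $i=0$
 we apply it to $B_1$. For $i>0$ it suffices to show
 $\#_a(Y_{i-1},I) \geq c$. Apply the lemma to the last butterfly of $H_i$, to
 see that its inputs have count at least $\frac34 \cdot 2^{d-1}$. If $H_i$ has
 rank $\ell$, these inputs are $Y_{i-1}$. Otherwise, at least $2^{d-3} \geq c$
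 of the counted nodes are on the bypass of $H_i$, and so are outputs of its
 first butterfly. A second application gives
 $\#_a(Y_{i-1},I) \geq \frac34 \cdot 2^{d-1}$. This proves~$(\ast)$.

 Call a time $j$ \emph{light} if $\load_H(j) \leq q_{d-1}$. There are two
 cases.

 \emph{Case 1: some sub-interval $I$ of $J$ contains no light time, and
 $\#_a(Y_i,I) \geq c$ for some $i$.} Extend $I$ to the left until its start is
 light or equals $j_0$. It still contains no light time, and the load at its
 start is at most $q_d$. By~$(\ast)$ we have $\#_a(X,I) \geq 2^{d-2}$.
 Moreover $V_H(I) \geq 2^{2q_{d-1}/q_\ell} = 2^{2^{d-\ell}}$. So we can take
 $\mathcal{J} = \{I\}$.

 \emph{Case 2: there is no such sub-interval.} Then we have the following.
 \begin{quote}
  $(\ast\ast)$ Every sub-interval $I$ of $J$ with $\#_a(Y_i,I) \geq 2c$ has a
  final part $I^\circ$ whose start is light and which satisfies
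  $\#_a(Y_i,I^\circ) \geq c$.
 \end{quote}
 Indeed, by Lem.~\ref{lem:OneStep} some initial part of $I$ has count exactly
 $c$. It contains a light time, and we let $I^\circ$ start there.

 Now let $i \in \{1,2\}$, and let $I \subseteq J$ satisfy
 $\#_a(Y_i,I) \geq 2c$. Apply Lem.~\ref{lem:Spreading} to $H$, $a$, $I^\circ$
 and the last butterfly of $H_i$. It gives an occurrence $o$ within $a$, of an
 output of $H_i$. Since $\load_{H_i} \leq \load_H$ and the start of $I^\circ$
 is light, the induction hypothesis applies to $H_i$, $o$ and $I^\circ$. We
 obtain a family $\mathcal{J}_i(I)$ of disjoint sub-intervals $I'$ of $I$ such
 that
 \[
  \#_a(Y_{i-1},I') \geq 2^{d-3} = 2c \qquad\text{and}\qquad
  \sum_{I' \in \mathcal{J}_i(I)} V_{H_i}(I') \geq 2^{2^{d-1-\ell}} .
 \]
 The bypass has $2^{d-1}$ nodes, so the hypothesis of the lemma gives
 $\#_a(Y_2,J) \geq 2^{d-2} \geq 2c$. We can therefore define $\mathcal{J}$ as
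 the union of the families $\mathcal{J}_1(I)$ for $I \in \mathcal{J}_2(J)$.
 Each $I' \in \mathcal{J}$ has $\#_a(Y_0,I') \geq 2c$, and hence
 $\#_a(X,I') \geq 2^{d-2}$ by~$(\ast\ast)$ and~$(\ast)$. Finally,
 by~(\ref{eq:Product}),
 \[
  \sum_{I' \in \mathcal{J}} V_H(I') \geq
  \sum_{I \in \mathcal{J}_2(J)} V_{H_2}(I)
  \sum_{I' \in \mathcal{J}_1(I)} V_{H_1}(I')
  \geq \bigl(2^{2^{d-1-\ell}}\bigr)^2 = 2^{2^{d-\ell}}. \qedhere
 \]
\end{proof}

\begin{thm}[Length against width]
 \label{thm:Words}
 Every concatenation program of width at most $2^k/(2048k)$ that builds $WW$
 has length at least $2^{s/2}$.
\end{thm}
\begin{proof}
 All loads are at most $q_k/4$. Let $N$ be the whole network, and let $a$ be
 the first copy of $W$. Every input of the last butterfly occurs within $a$, so
 Lem.~\ref{lem:Rebuilding} applies to the last of the $2^\rho$ nets, with $a$
 and $(0,T]$. In each resulting interval $I$, the outputs of the preceding net,
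 if there is one, have count at least $2^{k-2}$. By~(\ref{eq:Threshold}),
 Lem.~\ref{lem:Spreading} applies to $N$, $a$, $I$ and the last butterfly of
 that net. It provides an occurrence with which Lem.~\ref{lem:Rebuilding}
 applies to that net and $I$.

 Continue in this way through all the nets. By~(\ref{eq:Product}), we end with
 disjoint non-empty intervals whose values for $N$ sum to at least
 $(2^{2^{k-\ell}})^{2^\rho} = 2^s$. There are at most $T$ of them. Each has
 value at most $2^{q_k/(2q_\ell)} \leq 2^{s/2}$, because
 $q_k/q_\ell = 2^{k-\ell} \leq s$.
\end{proof}

The term $t_{k,s}$ thus has a single step in its trade-off curve, at a graph
size of about $2^k$ and with a height of about $2^s$. We obtain other curves
by combining such steps.

\begin{thm}[Trade-offs, with matching bounds]
 \label{thm:Main}
 Let $K \geq 14$, and let $s_{14} \geq s_{15} \geq \cdots \geq s_K$ be powers
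 of two between $4K$ and $2^K$. There is a pure closed term $t$ of size
 $\mathcal{O}(K^4)$ with the following properties, for all $k$ with
 $14 \leq k \leq K$.
 \begin{enumerate}
  \item Call-by-need and both orders of call-by-value evaluate $t$ in
        $\mathcal{O}(K^4 2^K)$ beta-steps. Some execution of $t$ has
        $\mathcal{O}(K^4 2^K)$ transitions and graphs of size
        $\mathcal{O}(K2^K)$.
  \item Some execution of $t$ has $2^{\mathcal{O}(s_k K^2 \log K)}$
        transitions, graphs of size $\mathcal{O}(K2^k + K^4)$, and token states
        of size $\mathcal{O}(K^2 s_k)$. For $k=14$ it consists of passes only.
  \item Every execution of $t$ with graphs of size at most $2^k/(10240k)$ has
        at least $2^{s_k/4}$ transitions.
 \end{enumerate}
\end{thm}
\begin{proof}
 Write $t_k$ for $t_{k,s_k}$, whose parameter $\rho$ is at most $K$. Put
 \[
  u_k := t_K\,(t_{K-1}\,(\cdots(t_k\,\tm{I})\cdots)), \qquad t := u_{14}.
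 \]
 By Lem.~\ref{lem:Labels} and Lem.~\ref{lem:Rewriting}, the labelled term
 $t_i$ reduces to $\tm{I}$ with outermost label $w_i := \Path(t_i)$. As in the
 proof of Lem.~\ref{lem:Shape}, its body carries a single unmarked letter
 $x_i$. Using Lem.~\ref{lem:Labels} again,
 \begin{equation}
  \label{eq:WholePath}
  \Path(u_k) = e_K\,w_K\,x_K\,\overline{w_K} \cdots
  e_k\,w_k\,x_k\,\overline{w_k}\;e,
 \end{equation}
 where the $e_i$ and $e$ are unmarked letters.

 For (1), sum the bounds of Lem.~\ref{lem:Rewriting}. The count of beta-steps
 there does not depend on the order of call-by-value. On a closed term,
 call-by-need takes no more beta-steps than call-by-value~\cite{AGL19}.

 For (2), leave the token at the root and, if $k>14$, rewrite the sub-term
 $t_{k-1}(\cdots(t_{14}\,\tm{I})\cdots)$ to $\tm{I}$. By
 Lem.~\ref{lem:Rewriting} this takes $\mathcal{O}(K^4 2^K)$ transitions and
 graphs of the stated size. The result is the syntax tree of $u_k$, and we
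 finish with passes. By~(\ref{eq:WholePath}) and Lem.~\ref{lem:Shape},
 \[
  \nrm{\Path(u_k)} \leq \max_{i \geq k} \nrm{w_i} + \mathcal{O}(K)
  = \mathcal{O}(K^2 s_k).
 \]
 Lem.~\ref{lem:Size} now bounds the token states and the number of passes.

 For (3), take an execution of length $T$ with graphs of size at most
 $M \leq 2^k/(10240k)$, and apply Prop.~\ref{prop:Programs}. Erase all letters
 outside $t_k$, and apply $\pi$ to the others. By~(\ref{eq:WholePath}) and
 Lem.~\ref{lem:Shape}, the resulting program builds $W\overline{W} = WW$, where
 $W$ is the word for $k$ and $s_k$. Its width is at most $2^k/(2048k)$, so
 Thm.~\ref{thm:Words} gives $12MT \geq 2^{s_k/2}$. Since
 $12M \leq 2^K \leq 2^{s_k/4}$, we get $T \geq 2^{s_k/4}$.
\end{proof}

The first consequence is a converse to Prop.~\ref{prop:Trivial}.

\begin{cor}[Every curve occurs]
 \label{cor:Curves}
 For $n = 2^K$ with $K \geq 14$, there is $p = \mathcal{O}(\log^4 n)$ such
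 that the following holds. For every non-increasing function
 $f \colon [1,n] \to [8\log n,\,n]$, there is a pure closed term $t$, of size
 at most $p$ and with at most $np$ beta-steps, such that $\Time_t(np) \leq np$
 and, for all $M \in [1,n]$,
 \[
  \Time_t(M/p) \geq 2^{f(M)/8} \qquad\text{and}\qquad
  \Time_t(Mp) \leq 2^{p\cdot f(M)} .
 \]
\end{cor}
\begin{proof}
 In Thm.~\ref{thm:Main}, let $s_k$ be $f(2^k)$ rounded down to a power of two,
 and let $p$ be a large enough constant multiple of $K^4$. For the upper bound
 use (2), with the least $k \geq 14$ such that $2^k \geq M$. For the lower
 bound use (3), with $k = \lfloor \log M \rfloor$. If this $k$ is below $14$,
 then $M/p < 1$ and there is no execution at all.
\end{proof}

The second consequence is the case in which all the $s_k$ are equal.

\begin{cor}[The worst case]
 \label{cor:Worst}
 Let $n \geq 2^{14}$ and $s$ be powers of two with $4\log n \leq s \leq n$.
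 There is a pure closed term of size $\mathcal{O}(\log^4 n)$, with
 $\mathcal{O}(n\log^4 n)$ beta-steps, on which passes alone use token states of
 size $\mathcal{O}(s\log^2 n)$, but on which every execution with graphs of
 size at most $n/(10240\log n)$ has at least $2^{s/4}$ transitions. \qed
\end{cor}

Two choices of $s$ are worth spelling out. For $s$ about $\log^2 n$, the
passes-only interleaving runs in polylogarithmic space and the rewrites-first
interleaving in near-linear time. Yet every interleaving needs either a graph
of size $\Omega(n/\log n)$ or time $n^{\Omega(\log n)}$.

For $s = n$ we get a bound on space alone. Consider a deterministic
implementation of any interleaving, which makes at most one transition per
step and spends at least one bit on each edge. Either its graph reaches size
$\Omega(n/\log n)$, or it passes through $2^{n/4}$ different configurations.
In both cases it uses $\Omega(n/\log n)$ bits, however it encodes its token.

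\section{Paths vs.\ Values}
\label{sec:Scope}

The proof of Thm.~\ref{thm:Main}(3) uses the machine only through
Prop.~\ref{prop:Programs}. Up to constants, it therefore applies to any
evaluator whose memory cells can be annotated with $\mathcal{O}(1)$ words each,
so that each new annotation is a concatenation of $\mathcal{O}(1)$ old ones,
their mirrors and letters, and so that $\Path(t)$ eventually appears. One may
use several tokens, each with its own history. One may save a graph and return
to it later, or start again from the initial term. One may also keep a table
of paths already followed, and jump along them. Likewise, the rewrites may be
replaced by any system with a lifting property as in Lem.~\ref{lem:Lifting}.
Preservation of paths is the standard invariant of sharing graphs for optimal
reduction~\cite{GAL92,ADLR94}.

What the proof excludes is the identification of results that are equal but
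were reached along different paths. Our terms all evaluate to the identity,
and their arrays of a given rank are all equal as unlabelled terms. An
evaluator with hash-consing would notice this, and our bound does not apply to
it. Merging of this kind is neither a pass nor a step of cut elimination, and
it is not available in the DGoIM.

Such coincidences disappear if the two operations $\gt{\alpha}{-}{-}$ are read
as uninterpreted primitives on indivisible values. Evaluation is then the
\emph{pebble game}~\cite{PH70}: a pebble may be put on a source, or on a node
whose operands carry pebbles, and pebbles may be removed at any time. The same
sharp threshold appears there.

\begin{prop}
 \label{prop:Pebbles}
 The network for $k$ and $s$ has $\mathcal{O}(k^3(2^k+s))$ nodes. Its output
 $W$ can be pebbled with $\mathcal{O}(ks)$ pebbles in $2^{\mathcal{O}(ks)}$
 moves. Every pebbling of $W$ with at most $2^k/(2048k) - 2$ pebbles has at
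 least $(2^{s/2}-1)/(7k)$ moves.
\end{prop}
\begin{proof}
 The nodes are counted as in Lem.~\ref{lem:Rewriting}. There are fewer than
 $3s$ butterflies, so the depth is at most $3ks$, and depth-first pebbling
 gives the upper bound. For the lower bound, let a concatenation program hold
 the words of the pebbled nodes. One operation $\gt{\alpha}{P}{Q}$ takes seven
 concatenations. A source is obtained from the empty word by $k$ operations of
 the form $P \mapsto \gt{\alpha}{P}{P}$. So each move costs at most $7k$
 concatenations and two extra words. One more concatenation builds $WW$, and
 Thm.~\ref{thm:Words} applies.
\end{proof}

\section{Related Work and Conclusion}
\label{sec:Related}

Individual GoI machines have been analysed in detail. Muroya and
Ghica~\cite{MG19} bound the time of rewrites-first, and compare the space of
rewriting and of jumping. Accattoli, Dal Lago and Vanoni measure the time and
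the space of the $\lambda$IAM exactly, by intersection
types~\cite{ADV21a,ADV21b}. They show that it can be exponentially slow, and
that it uses much space on fixed-point combinators. Catozi, Dal Lago and
Vanoni~\cite{CDV26} interpolate between passing and jumping, and prove
polynomial time overhead for each finite depth of backtracking. A variant of
Krivine's machine gives a reasonable measure of space that covers logarithmic
space~\cite{ADV24}. These results concern specified machines, whereas
Thm.~\ref{thm:Main} bounds the best interleaving for each term.

The correspondence between labels and paths is due to Asperti and
Laneve~\cite{AL95} and to Asperti, Danos, Laneve and Regnier~\cite{ADLR94},
building on L\'evy~\cite{Lev78}. The idea that reduction composes paths into
new edges underlies Danos and Regnier's virtual reduction~\cite{DR93}. We use
it to count how many paths are held at once. Length and width of straight-line
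programs are studied for finite semigroups by Stober, Thumm and
Wei\ss~\cite{STW26}.

Our combinatorial tools descend from pebbling, which is surveyed by
Nordstr\"om~\cite{Nor13}. Trade-offs for butterflies go back to Savage and
Swamy~\cite{SS78}. The recursive shape of our nets follows Paul, Tarjan and
Celoni~\cite{PTC77}, as does the distinction between a light moment and a
heavy period. Lengauer and Tarjan~\cite{LT82} prove exponential bounds for
stacks of superconcentrators, whose width is about their size divided by their
depth. They also determine the worst-case trade-off for $n$ nodes and
$\Omega(n/\log n)$ pebbles. Carlson and Savage~\cite{CS82} give strong
trade-offs for graphs that need few pebbles. Two ingredients are added here.
The weighted count in Lem.~\ref{lem:Rebuilding} keeps the time exponential in
nearly the whole depth, whatever that depth is, until the memory is nearly the
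whole size. The argument inside one occurrence, in Lem.~\ref{lem:Spreading},
extends the bound from pebbles to arbitrary words. This extension is what
handles partially evaluated code and tokens of unbounded size.

Williams~\cite{Wil25}, using the algorithm of Cook and Mertz~\cite{CM24},
simulates $n$ steps of a multitape Turing machine in space
$\mathcal{O}(\sqrt{n\log n})$. That method stores algebraic combinations of
many intermediate results in the same memory. Cor.~\ref{cor:Worst} shows that
token passing and graph rewriting, in any combination, cannot give a
comparable polynomial saving for beta-steps.

To conclude, we have described the trade-off curves of token-guided graph
rewriting up to polylogarithmic factors. Intermediate interleavings can
realise any balance on suitable terms, but they cannot guarantee a substantial
one in terms of the number of beta-steps and the token size alone. A general
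guarantee has to use further structure of the program, or operations other
than the composition of paths. We leave open whether the lower bound can be
extended to pure terms when equal sub-graphs may be merged.

\end{document}
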